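\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\E}{\mathbb{E}}

\title{Prior-free Repeated Sales With Unknown Patience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a seller who offers an item to the same strategic buyer in each of $T$ rounds, and who knows neither the buyer's value nor the horizon $H$ over which he discounts the future. When $H$ is known, the optimal regret with menus is $\Theta(H)$. We determine the cost of not knowing $H$. A deterministic posted-price algorithm that takes no inputs has regret $\frac12H\ln H+H\ln\ln H+O(H+\log\log T)$. More generally, for any $B\ge\log\log T$, the seller can have regret $O(B)$ against impatient buyers and $\frac12H\ln(H/B)+H\ln\ln(H/B)+O(H)$ against patient ones. Neither leading term can be improved, even with menus and lotteries.

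Our algorithm adapts the pay-to-play mechanisms of Braverman, Schneider and Weinberg so that the point at which the buyer stops paying reveals his patience. We also show that a principal who can spend one unit of money in total can dispense with knowing $H$ in a broad class of learning problems, at an additive cost of $O(H\log H)$. This order is optimal.
\end{abstract}

\section{Introduction}

Algorithms for learning from a strategic buyer rely on his being \emph{impatient}. The seller delays acting on what she learns, or punishes a refusal, for long enough that lying is no longer worthwhile. To choose this duration she needs to know how the buyer discounts the future. But his discount factor is no easier to observe than his value, and he has a clear reason to appear less patient than he is.

We study this difficulty in the model of Amin, Rostamizadeh and Syed~\cite{ARS}. There are $T$ rounds. The buyer has the same private value $v\in[0,1]$ for each round's item, and he discounts by $\gamma=e^{-1/H}$ per round. We call $H$ his \emph{patience}; it is within $1$ of $1/(1-\gamma)$. The seller commits to an algorithm, and her regret is $Tv$ minus her revenue.

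When $H$ is known, posted prices achieve regret $O(H\log H\log\log T)$~\cite{Drutsa} or $O(H\log H+\log T)$~\cite{HLNW}. Zuo~\cite{Zuo} recently showed that menus achieve the optimal order $\Theta(H)$. Less is known when $H$ is private. The algorithm of~\cite{ARS} does not use $H$ and has regret $O(H\sqrt T)$. Haghtalab, Lykouris, Nietert and Wei~\cite{HLNW} remove knowledge of $H$ from their algorithms by running $\log T$ copies in parallel, which multiplies the regret by $\log T$. The available lower bounds are $\Omega(H)$~\cite{ARS,Zuo} and, for posted prices, $\Omega(\log\log T)$~\cite{KL,MM}. Both already hold when $H$ is known. This leaves the following question open.

\begin{quote}
\emph{Must a seller lose anything by not knowing the buyer's patience, and if so, how much?}
\end{quote}

\subsection{Main results and techniques}

We show that a loss is unavoidable, and we determine it up to an additive $O(H)$, the order of the regret that is unavoidable even when $H$ is known. Define
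\[
\Phi(z)=\tfrac12\ln z+\ln(1+\ln z)\quad\text{for }z\ge1,\qquad \Phi(z)=0\quad\text{for }z<1 .
\]
The parameter $B$ below is the regret that the seller is willing to suffer against impatient buyers.

\begin{theorem}[Informal Restatement of Theorem~\ref{thm:upper}]
For every integer $B\ge1$ there is a deterministic posted-price algorithm, which knows neither $H$ nor $T$, with regret at most $H\Phi(H/B)+O(H+B+\log\log T)$.
\end{theorem}

With $B=1$ the regret is $O(H\log H+\log\log T)$. This improves even on the posted-price bounds of~\cite{Drutsa,HLNW} that use $H$ as an input. Our second result shows that the whole tradeoff is optimal.

\begin{theorem}[Informal Restatement of Theorem~\ref{thm:lower}]
Suppose that a mechanism has regret at most $B$ against impatient buyers. Then for every $h\ge B$, provided $T\ge h\ln(2h/B)$, it has regret at least $H\Phi(H/B)-O(H)$ against some buyer with patience $H\in[h,2h]$.
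\end{theorem}

The lower bound allows menus, lotteries, arbitrary communication and a small reimbursement. In particular, the $O(H)$ guarantee of~\cite{Zuo} is impossible without knowledge of $H$. Finally, we extend the upper bound beyond a fixed value, giving up the sharp constant.

\begin{theorem}[Informal Restatement of Theorem~\ref{thm:general}]
Suppose that a principal who knows an upper bound $M$ on an agent's patience can guarantee regret $R(M)$. If she may pay the agent one unit of money in total, then without such a bound she can guarantee regret $R(5H+1)+O(1+H\ln(1+H))$.
\end{theorem}

\noindent\textbf{Technical Overview: Paying to Play.}
Our starting point is an idea of Braverman, Schneider and Weinberg~\cite{BSW}. They sell to a buyer whose total value is known but is spread over time in an unknown way. In their \emph{pay-to-play} mechanisms, the buyer's entitlement is a fixed increasing function of what he has paid so far. He responds by surrendering the full value of every round up to some point, and then stopping. The designer controls this point through her choice of the function.

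We use such a stopping point to measure patience. The buyer pays in kind, by turning down free items, so the payment automatically scales with his unknown value. If he turns down $w$ items, he is entitled to $\rho(w)$ free ones. The seller then searches for $v$, treating the buyer as if his patience were of order $B+w^2/B$. Overstating his patience costs the buyer items now in exchange for items that come too late to matter. Understating it exposes him to the search too early. We design the search so that this is costly even to a buyer who succeeds in fooling it.

\medskip
\noindent\textbf{Technical Overview: Two Kinds of Imitation.}
A seller with regret $B$ against an impatient buyer of value $v$ can withhold at most $B/v$ items from him, and can charge him about $v$ per round. A buyer of value $1$ and patience $H$ can imitate this type at a cost of about $B/v+vH$, which is $O(\sqrt{BH})$ for the best $v$. His own discounted payments therefore cannot be larger than this. It follows that the seller cannot charge him his value until round $\frac12H\ln(H/B)-O(H)$.

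The second term of $\Phi$ arises because a buyer can also imitate someone slightly \emph{more} patient than himself. We sum these constraints along a chain of about $\ln(H/B)$ types, which must share the same allowance of $O(\sqrt{BH})$. As in~\cite{BSW}, the only deviations we need are to copy another type and then leave, and we read a mechanism through its cumulative quantities rather than round by round.

\subsection{Related Work}

\paragraph{Pricing against a strategic buyer.}
Kleinberg and Leighton~\cite{KL} showed that the optimal posted-price regret against a myopic buyer is $\Theta(\log\log T)$. The strategic version was introduced in~\cite{ARS} and developed in~\cite{MM,Drutsa,HLNW,Zuo}. Our search subroutine combines ingredients from these papers: the ascending search of~\cite{KL}, the delayed use of feedback from~\cite{HLNW}, and tests whose stakes shrink with the remaining uncertainty, as in~\cite{Zuo}. The additional property that we need from it is a lower bound on the loss of a buyer who manipulates it.

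\paragraph{Unknown time preferences.}
The closest earlier work is~\cite{HLNW}, whose method of parallel copies comes from bandits with corruptions~\cite{LMP}. That method needs no money and applies to several Stackelberg games, so Theorem~\ref{thm:general} does not subsume it. Agrawal, Daskalakis, Mirrokni and Sivan~\cite{ADMS} prove revenue tradeoffs between buyers with different lookaheads when values are drawn from a known distribution. We know of no earlier lower bound that separates known from unknown patience in the model of~\cite{ARS}.

\paragraph{Screening.}
The paper~\cite{BSW} concerns competitive ratios under limited liability, and it does not consider discounting or regret. Screening agents through wasteful actions is a classical idea~\cite{NZ}. Choices between a small early prize and a larger late one, which we use in Section~\ref{sec:general}, are a standard way to measure discount rates in experiments~\cite{CW}.

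\section{Model}

There are $T\ge3$ rounds, with one item for sale in each. The buyer has a private type $\theta=(v,H)$, where $v\in[0,1]$ and $H>0$. We write $\gamma=e^{-1/H}$, so that
\[
H\le\frac1{1-\gamma}\le H+1 .
\]
If he receives a fraction $x_t$ of the item in round $t$ and pays $p_t$, his utility is $\sum_{t=1}^T\gamma^{t-1}(vx_t-p_t)$. All constants hidden by $O(\cdot)$ are absolute, and we make no attempt to optimize them.

\paragraph{Mechanisms and strategies.}
The seller commits to her rules in advance, and the buyer chooses a strategy that maximizes his expected utility. A \emph{posted-price algorithm} names a price in $[0,1]$ in each round, as a function of the history. The buyer either accepts, receiving the item at that price, or refuses.

Our lower bound applies to the following larger class. A \emph{mechanism} is any randomized protocol, with arbitrary communication, that produces $x_t\in[0,1]$ and $p_t\in\mathbb R$ in each round. The buyer may leave before any round, after which he receives and pays nothing. The seller may reimburse at most one unit in total: $\sum_t\max(-p_t,0)\le1$. We assume that every type has an optimal strategy with finite expected payments.

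Fix such a strategy for each type $\theta$, and let $x_t(\theta)$ and $p_t(\theta)$ be the resulting expected allocations and payments. A buyer of type $\theta=(v,H)$ can follow the strategy of any type $\theta'$ for $\tau\in\{0,\dots,T\}$ rounds and then leave. Hence
\begin{equation}\label{eq:ic}
\sum_{t=1}^{T}\gamma^{t-1}\bigl(vx_t(\theta)-p_t(\theta)\bigr)\ \ge\ \sum_{t=1}^{\tau}\gamma^{t-1}\bigl(vx_t(\theta')-p_t(\theta')\bigr).
\end{equation}
By Jensen's inequality, we also have $\sum_t\max(-p_t(\theta),0)\le1$.

\paragraph{Revenue and regret.}
The seller does not discount. Her regret against type $\theta=(v,H)$ is
\[
\Reg(v,H)=Tv-\sum_{t=1}^Tp_t(\theta).
\]
Both our upper and our lower bounds hold however the buyer chooses among his optimal strategies.

\section{Optimal mechanisms for a buyer of unknown patience}

We first state the guarantees of a search procedure that is given a guess $M$ of the buyer's patience. We then show how a pay-to-play stage makes the buyer supply a good guess himself. Last, we prove that no mechanism does better.

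\subsection{Searching with a guess}

\begin{lemma}\label{lem:search}
For every integer $M\ge1$ there is a deterministic posted-price algorithm $\Search(M)$, which does not depend on the number of rounds, with the following properties.
\begin{enumerate}
\item[(a)] If it runs for at most $T$ rounds against an optimal buyer with $H\le M$, its regret is $O(M+\log\log T)$.
\item[(b)] For every integer $n\ge M$ and every sequence of responses, the number of refusals plus the sum of the payments in the first $n$ rounds is at least $\frac14\sqrt{Mn}$.
\end{enumerate}
\end{lemma}

The full proof is in Appendix~\ref{app:search}. The algorithm maintains a lower estimate $a$ of the value. This estimate never decreases, and no price is below it. For part (b), the algorithm posts price $1$ in most rounds $t$ with $a<M/t$. A buyer who steers the estimate to $a$ therefore loses about $M/a$ items and pays at least $a$ for each later one, and $M/a+an\ge2\sqrt{Mn}$. If his value really is close to $a$, the lost sales cost the seller only $O(M)$.

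\subsection{A pay-to-play mechanism}

Fix an integer $B\ge1$ and let $C=10^6$. For each integer $w\ge0$, define
\[
m(w)=B+\lceil w^2/B\rceil,\qquad M(w)=Cm(w),\qquad \rho(w)=M(w)+\bigl\lceil m(w)\,\Phi(m(w)/B)\bigr\rceil .
\]
The algorithm $\mathcal P_B$ runs as follows until the game ends.
\begin{enumerate}
\item Post price $0$ until the buyer first accepts. Let $w$, the \emph{toll}, be the number of items he refuses before doing so. If he never accepts, let $w=T$.
\item Keep the price at $0$ through round $N=w+\rho(w)$.
\item Run $\Search(M(w))$ from round $N+1$ on.
\end{enumerate}

The next lemma locates the point at which the buyer stops paying.

\begin{lemma}\label{lem:stop}
Let $v>0$, and let $w$ be the toll paid in an optimal pure strategy of type $(v,H)$ against $\mathcal P_B$. Write $M=M(w)$. Then
\begin{enumerate}
\item[(a)] $M=O(H+B)$ and $N\le H\Phi(H/B)+O(H+B)$;
\item[(b)] if $T\ge N+\lceil H\rceil$, then $M\ge H$.
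\end{enumerate}
\end{lemma}

\begin{proof}
Maximizing utility is the same as minimizing the normalized loss
\[
L=\sum_{t=1}^T\gamma^{t-1}\bigl(1-x_t+p_t/v\bigr),
\]
all of whose terms are nonnegative. From now on $L$ denotes the loss of our optimal strategy. Let $A(n)=\sum_{t=1}^n\gamma^{t-1}=(1-\gamma^n)/(1-\gamma)$. The toll alone contributes $A(w)$ to $L$. On the other hand, for any $w'\ge0$ the buyer could refuse $w'$ items, accept the next $\rho(w')$, and refuse the rest. Whether or not the game ends before this plan is complete, we obtain
\begin{equation}\label{eq:sandwich}
A(w)\ \le\ L\ \le\ A(w')+\frac{\gamma^{\rho(w')}}{1-\gamma}.
\end{equation}

Suppose first that $H\le CB$. Then $M\ge CB\ge H$, which gives (b). Since $\rho(0)\ge CB\ge H$, taking $w'=0$ in \eqref{eq:sandwich} gives $1-\gamma^w\le1/e$. Hence $w\le H\le CB$, so both $M$ and $N$ are $O(B)$. This gives (a).

For the rest of the proof, suppose that $z=H/B>C$. Put
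\[
S=\sqrt{BH},\qquad \lambda=1+\ln z,\qquad m=m(w),
\]
and note that $14\le\lambda\le S\le H/1000$. Take $w'=\lceil S\rceil$. Then $m(w')\ge H$, so $\rho(w')\ge H\Phi(z)$ and $\gamma^{\rho(w')}\le1/(\lambda\sqrt z)$. Since $1/(1-\gamma)\le2H$, inequality \eqref{eq:sandwich} becomes
\begin{equation}\label{eq:ref}
A(w)\ \le\ L\ \le\ A(\lceil S\rceil)+\frac{2S}{\lambda}\ \le\ 2S .
\end{equation}

\emph{The buyer does not pay too much.} If $w>H$, then $A(w)\ge(1-1/e)H>2S$, contradicting \eqref{eq:ref}. So $w\le H$, and each of the first $w$ rounds has weight at least $1/e$. Applying \eqref{eq:ref} again,
\[
w\le\lceil S\rceil+\frac{2eS}{\lambda}\le S\Bigl(1+\frac7\lambda\Bigr),
\qquad\text{and so}\qquad
m\le B+1+H\Bigl(1+\frac7\lambda\Bigr)^2\le H\Bigl(1+\frac{O(1)}{\lambda}\Bigr).
\]
In particular, $M=O(H)$. The function $\Phi$ is nondecreasing, $\Phi(1)=0$, and its derivative with respect to the logarithm of its argument is at most $3/2$. Thus $\Phi(m/B)\le\Phi(z)+O(1)$ and $\Phi(z)\le\frac32\lambda$. It follows that $m\Phi(m/B)\le H\Phi(z)+O(H)$, which proves (a).

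\emph{The buyer does not pay too little.} Suppose that $T\ge N+\lceil H\rceil$ but $M<H$. Then $m<H/3$. Using $\Phi(m/B)\le\frac32\ln(m/B)$, we get
\[
N\le w+M+1+m\Phi(m/B)\le3H+\frac H2\ln\frac mB,
\qquad\text{and so}\qquad
\gamma^N\ge e^{-3}\sqrt{B/m}.
\]
Each of the first $\lceil H\rceil$ rounds of the search has weight at least $\gamma^N/e$. Since $\lceil H\rceil\ge M$ and $p_t/v\ge p_t$, Lemma~\ref{lem:search}(b) gives
\[
L\ \ge\ e^{-4}\sqrt{B/m}\cdot\frac14\sqrt{CmH}\ =\ \frac{1000}{4e^4}\,S\ >\ 2S .
\]
This contradicts \eqref{eq:ref} and proves (b).
\end{proof}

The regret bound now follows.

\begin{theorem}\label{thm:upper}
For every integer $B\ge1$, every $T$ and every type $(v,H)$, the algorithm $\mathcal P_B$ satisfies
\[
\Reg(v,H)\le H\Phi(H/B)+O(H+B+\log\log T).
\]
\end{theorem}

\begin{proof}
If $v=0$, the regret is at most $0$. Otherwise it suffices to consider an optimal pure strategy, since every optimal strategy is a mixture of these. Each round contributes at most $1$ to the regret. So if $T<N+\lceil H\rceil$, the bound follows from Lemma~\ref{lem:stop}(a).

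If $T\ge N+\lceil H\rceil$, then $H\le M=O(H+B)$ by Lemma~\ref{lem:stop}. The buyer's utility after round $N$ is $\gamma^N$ times his utility in a fresh game against $\Search(M)$, so he plays optimally in that game. By Lemma~\ref{lem:search}(a), the total regret is at most $N+O(M+\log\log T)$. Lemma~\ref{lem:stop}(a) completes the proof.
\end{proof}

\begin{remark}
The following informal calculation explains the choice of $\rho$. A buyer who expects no surplus after the free rounds minimizes roughly $w+He^{-\rho(w)/H}$, so he stops where $e^{\rho(w)/H}=\rho'(w)$. He will not pay a toll much above $\sqrt{BH}$, since it would be cheaper to fool the search. At this toll, $\rho'(w)$ is of order $\rho(w)/w$, which is of order $\sqrt{H/B}\,\ln(H/B)$. Taking logarithms gives $\rho(w)=H\Phi(H/B)+O(H)$.
\end{remark}

\begin{remark}
None of the deviations used in Lemmas~\ref{lem:search} and~\ref{lem:stop} introduces a purchase at a price above $v$. Theorem~\ref{thm:upper} therefore also holds for a buyer who, as in~\cite{BSW}, cannot pay more than his value in any round.
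\end{remark}

\subsection{A matching lower bound}

Throughout this subsection we fix a mechanism and a real number $B\ge1$. We call the mechanism \emph{$B$-safe} if there is at least one patience $H^\circ\le B$ such that $\Reg(v,H^\circ)\le B$ for all $v\in[0,1]$.

We begin with a consequence of the buyer's freedom to leave. It is a variant of a lemma in~\cite{ARS}.

\begin{lemma}\label{lem:leave}
Fix a type $\theta=(v,H)$ and let $u_t=vx_t(\theta)-p_t(\theta)$. For every $n\in\{0,\dots,T\}$,
\[
\sum_{t=n+1}^Tu_t\ge0\qquad\text{and}\qquad\sum_{t=1}^nu_t\ge-(H+2).
\]
\end{lemma}

\begin{proof}
Let $W_t=\sum_{s=t}^T\gamma^{s-t}u_s$, with $W_{T+1}=0$. Inequality \eqref{eq:ic} with $\theta'=\theta$ and $\tau=t-1$ gives $W_t\ge0$. The items contribute at most $H+1$ to $W_t$ and the reimbursements at most $1$, so $W_t\le H+2$. Finally, $u_t=W_t-\gamma W_{t+1}\ge W_t-W_{t+1}$, and both claims follow by telescoping.
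\end{proof}

In particular, both terms in the decomposition
\begin{equation}\label{eq:decomp}
\Reg(v,H)=v\sum_{t=1}^T\bigl(1-x_t(\theta)\bigr)+\sum_{t=1}^Tu_t
\end{equation}
are nonnegative.

Next we measure what a buyer of value $1$ loses by behaving like type $\theta$, compared with receiving a free item in every round forever. Define
\[
\ell_t(\theta)=\begin{cases}1-x_t(\theta)+\max(p_t(\theta),0)&\text{if }t\le T,\\ 1&\text{if }t>T,\end{cases}
\qquad
F(\theta,H)=\sum_{t\ge1}e^{-(t-1)/H}\ell_t(\theta),
\]
and write $F(H)=F((1,H),H)$. Every $\ell_t(\theta)$ is nonnegative. If type $(1,H)$ follows the strategy of $\theta$, his utility is $1/(1-\gamma)-F(\theta,H)$ plus a reimbursement term in $[0,1]$. So \eqref{eq:ic} implies
\begin{equation}\label{eq:F}
F(H)\le F(\theta,H)+1\qquad\text{for every type }\theta .
\end{equation}

\begin{lemma}\label{lem:imitate}
If the mechanism is $B$-safe, $H\ge B$, and $T\ge\frac H2\ln(H/B)$, then $F(H)\le10\sqrt{BH}$.
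\end{lemma}

\begin{proof}
Let $S=\sqrt{BH}$, $\gamma=e^{-1/H}$ and $v=\sqrt{B/H}$. We bound $F(\theta,H)$ for the type $\theta=(v,H^\circ)$ in three parts.

First, \eqref{eq:decomp} gives $\sum_{t\le T}(1-x_t(\theta))\le B/v=S$. Second, Lemma~\ref{lem:leave} and the limit on reimbursements give
\[
\sum_{t=1}^n\bigl(\max(p_t(\theta),0)-v\bigr)\le H^\circ+3\le B+3\qquad\text{for all }n\le T .
\]
The weights $\gamma^{t-1}$ decrease from $1$, so summation by parts yields
\[
\sum_{t=1}^T\gamma^{t-1}\max(p_t(\theta),0)\le v(H+1)+B+3\le S+B+4 .
\]
Third, the rounds after $T$ contribute at most $\gamma^T(H+1)\le2S$. By \eqref{eq:F}, we conclude that $F(H)\le4S+B+5\le10S$.
\end{proof}

Lemma~\ref{lem:imitate} says that a patient buyer's discounted loss is small. Low regret, however, forces his undiscounted loss to accumulate early.

\begin{lemma}\label{lem:mass}
Let $\theta=(1,H)$ and $R=\Reg(1,H)$. Then $\sum_{t:\,t-1<R+H}\ell_t(\theta)\ge H$.
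\end{lemma}

\begin{proof}
For $n\le T$, Lemma~\ref{lem:leave} and \eqref{eq:decomp} give $\sum_{t\le n}u_t\le\sum_{t\le T}u_t\le R$. Since $\ell_t(\theta)\ge1-u_t$, we get $\sum_{t\le n}\ell_t(\theta)\ge n-R$. This extends to $n>T$, because $\ell_t(\theta)=1$ for $t>T$. Now take $n=\lceil R+H\rceil$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every $B$-safe mechanism satisfies the following.
\begin{enumerate}
\item[(a)] For every $H\ge B$ with $T\ge\frac H2\ln(H/B)$, we have $\Reg(1,H)\ge\frac H2\ln(H/B)-4H$.
\item[(b)] For every $h\ge B$ with $T\ge h\ln(2h/B)$, there is an $H\in[h,2h]$ with
\[
\Reg(1,H)\ge H\Phi(H/B)-O(H).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), write $R=\Reg(1,H)$. Lemmas~\ref{lem:imitate} and~\ref{lem:mass} give
\[
He^{-R/H-1}\le F(H)\le10\sqrt{BH}.
\]
Take logarithms and use $\ln(10e)<4$.

For (b), let $z=h/B$. If $z<30^4$, the claim holds because regret is nonnegative. Otherwise let $J=\lceil\ln z\rceil$, and define $2h=H_0>H_1>\dots>H_J=h$ by
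\[
\frac1{H_j}=\frac1{2h}+\frac j{2hJ}.
\]
Write $\theta_j=(1,H_j)$ and $R_j=\Reg(1,H_j)$. Lemma~\ref{lem:imitate} applies to each $H_j$ and gives $F(H_j)\le15\sqrt{Bh}$.

Fix $j<J$ and let $s=\frac h4\ln z$. Each round with $t-1\le s$ has weight at least $z^{-1/4}$ in $F(H_j)$. The sum of $\ell_t(\theta_j)$ over these rounds is therefore at most
\[
15\sqrt{Bh}\,z^{1/4}=15hz^{-1/4}\le h/2 .
\]
By Lemma~\ref{lem:mass}, the sum of $\ell_t(\theta_j)$ over the rounds with $s<t-1<R_j+H_j$ is then at least $h/2$.

Losses in these rounds matter noticeably less to $\theta_{j+1}$ than to $\theta_j$. Indeed, $s/(2hJ)\ge1/16$, so each such round satisfies
\[
e^{-(t-1)/H_j}-e^{-(t-1)/H_{j+1}}
=e^{-(t-1)/H_j}\bigl(1-e^{-(t-1)/(2hJ)}\bigr)
\ge e^{-R_j/H_j-1}\bigl(1-e^{-1/16}\bigr).
\]
In every other round this difference is nonnegative. Put $c=(1-e^{-1/16})/(2e)$. Applying \eqref{eq:F} to type $\theta_{j+1}$ imitating $\theta_j$, we obtain
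\[
F(H_{j+1})\le F(\theta_j,H_{j+1})+1\le F(H_j)+1-ch\,e^{-R_j/H_j}.
\]
We sum over $j$, using $F(H_J)\ge0$ and $J\le\sqrt z\le\sqrt{Bh}$:
\[
ch\sum_{j=0}^{J-1}e^{-R_j/H_j}\le F(H_0)+J\le16\sqrt{Bh}.
\]
Hence some $j$ has $e^{-R_j/H_j}\le16/(c\sqrt z\ln z)$. For this $j$,
\[
R_j\ge H_j\bigl(\tfrac12\ln z+\ln\ln z-O(1)\bigr).
\]
Since $z\le H_j/B\le2z$, this is the required bound.
\end{proof}

Multiplying $B$ by a constant changes $\Phi(H/B)$ by $O(1)$, and $\mathcal P_B$ is $O(B)$-safe when $B\ge\log\log T$. In this range, Theorems~\ref{thm:upper} and~\ref{thm:lower}(b) therefore agree up to $O(H)$ at every scale of patience. Budgets of smaller order are unavailable to posted prices~\cite{KL,MM}. We also obtain a statement that does not mention $B$.

\begin{corollary}\label{cor:half}
Let $\alpha<1/2$. No family of mechanisms, one for each $T$, has regret at most $\alpha H\ln(1+H)+O(H)+T^{o(1)}$ against all types. For $\alpha=1/2$ plus any positive constant, $\mathcal P_1$ has such a bound.
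\end{corollary}

\begin{proof}
Such mechanisms would be $B$-safe for some $B=T^{o(1)}$, with $H^\circ=1$. At $H=\sqrt T$, Theorem~\ref{thm:lower}(a) gives regret at least $(\frac12-o(1))H\ln H$, a contradiction. The second claim follows from Theorem~\ref{thm:upper}.
\end{proof}

\section{Beyond a fixed value}\label{sec:general}

We now let a principal play an arbitrary $T$-round game with one agent of patience $H$. The agent's payoff in each round lies in $[-1,1]$. Any money he receives is added to that round's payoff and discounted with it. We make two assumptions.
\begin{itemize}
\item For every $n\le T$, the principal's total regret is at most $n$, plus her regret over the rounds after $n$, plus the money she spends. This holds, for example, when her rewards lie in $[0,1]$ and her benchmark is the best fixed policy against a myopic agent.
\item For every integer $M\ge1$ she has an algorithm $\mathcal A_M$ with the following guarantee. Suppose it is started after any history and run until round $T$, against an agent with $H\le M$ who plays optimally from then on. Then its expected regret over those rounds is at most $R(M)$, where $R$ is nonnegative and nondecreasing.
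\end{itemize}
These assumptions leave room for stochastic, contextual or adversarial values.

The principal may not know which outcomes the agent likes, so she cannot offer him free rounds. Instead, the agent pays by giving up small sums of money. Each payment earns him a later prize, together with a still later change of algorithm.
\begin{enumerate}
\item Before round $1$, for each $j\ge1$ with $n_j=7j2^j<T$, the agent chooses between receiving $e^{-4j}$ in round $1$ and receiving $e^{-j}$ in round $j2^j+1$. If he takes the later prize, we say that he \emph{buys level $j$}.
\item The principal begins with $\mathcal A_1$. For each level $j$ that was bought, she discards her current algorithm after round $n_j$ and starts $\mathcal A_{2^j}$.
\end{enumerate}

\begin{theorem}\label{thm:general}
This algorithm spends less than one unit of money. Against an optimal agent of any patience $H$, its expected regret is at most $R(5H+1)+O(1+H\ln(1+H))$.
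\end{theorem}

\begin{proof}
The total spending is at most $\sum_{j\ge1}e^{-j}<1$.

Consider an offered level $j$ with $2^j\ge H$. Suppose that the agent reverses his choice at this level, but keeps his other choices and his behavior through round $n_j$. Then the play through round $n_j$ is unchanged. Apart from the prize, his utility therefore changes by at most
\[
2(H+1)\gamma^{n_j}\le2(2^j+1)e^{-7j}\le\tfrac13e^{-4j}.
\]
The later prize has discounted value $e^{-j}e^{-j2^j/H}$. If $H\le2^j\le2H$, this is at least $e^{-3j}>2e^{-4j}$, so the agent buys level $j$. If $2^j\ge5H$, it is at most $e^{-6j}<\frac12e^{-4j}$, so he does not.

Let $j^*$ be the highest level bought, with $j^*=0$ and $n_0=0$ if there is none. We have shown that $2^{j^*}\le5H+1$, and so $n_{j^*}=O(1+H\ln(1+H))$. If $2^{j^*}\ge H$, the two assumptions bound the expected regret by $n_{j^*}+R(2^{j^*})+1$, as required. Otherwise $H>1$ and the level $j=\lceil\log_2H\rceil$ was not bought, so it was not offered. In that case $T\le n_j=O(H\ln(1+H))$, and the regret is at most $T+1$.
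\end{proof}

\begin{remark}
The additive term has optimal order. For a buyer with a fixed value, Lemma~\ref{lem:search}(a) gives $R(M)=O(M+\log\log T)$, and Corollary~\ref{cor:half} applies to mechanisms that reimburse one unit. An additive term of $o(H\log H)$ would contradict that corollary.
\end{remark}

\appendix

\section{Omitted proofs}\label{app:search}

This appendix defines $\Search(M)$ and proves Lemma~\ref{lem:search}. Rounds are numbered from the start of the search.

\subsection{The search procedure}

The algorithm runs in phases. It keeps a pair $(a,\Delta)$, initially $(0,1)$. At the start of each phase it sets
\[
k=\lceil6\Delta^{-1/4}\rceil,\qquad\delta=\Delta/k,\qquad r=\lceil\delta M\rceil,\qquad D=\lceil2M\ln(e/\delta)\rceil .
\]
The phase consists of $k$ \emph{slots} of $2D+r$ rounds each. Let $q_i=a+i\delta$.
\begin{itemize}
\item Slot $i$ is \emph{active} if $q_i\le1$ and every earlier slot of the phase has passed. The middle $r$ rounds of an active slot are \emph{test rounds} and have price $q_i$. The slot \emph{passes} if the buyer accepts in at least half of them. An inactive slot does not pass.
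\item All other rounds are \emph{rest rounds}. The price in rest round $t$ is $a$ if $a\ge M/t$, and $1$ otherwise. Responses in rest rounds are ignored.
\item At the end of the phase, let $j$ be the number of slots that passed. Replace $a$ by $a+\max(j-1,0)\delta$, and replace $\Delta$ by $3\delta$.
\end{itemize}
The following facts hold whatever the buyer does. The estimate $a$ never decreases and stays in $[0,1]$. Every price lies in $[a,1]$. Each phase replaces $\Delta$ by at most $\frac12\Delta^{5/4}$. Finally, $r\le M\le D$.

\subsection{Regret when the guess is large enough}

\begin{proof}[Proof of Lemma~\ref{lem:search}(a)]
We may assume that $v>0$ and that the buyer uses an optimal pure strategy.

\emph{Tests are answered correctly.} Consider an active slot $i$ with $|v-q_i|\ge\delta$. Call a response in one of its test rounds \emph{correct} if it accepts when $v>q_i$ and refuses when $v<q_i$. We claim that all these responses are correct.

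If the game ends before the slot does, the responses affect no price, and the claim is clear. If some but fewer than half of them are incorrect, then correcting them raises the buyer's utility without changing whether the slot passes. This contradicts optimality.

In the remaining case, at least $r/2$ responses are incorrect. Let $s$ be the last test round of the slot. The buyer could correct these responses, act as before in the next $D$ rounds, whose prices are unaffected, and refuse everything afterwards. He would gain at least $\gamma^{s-1}\delta r/2\ge\gamma^{s-1}\delta^2M/2$. Since $H\le M$, he would give up at most
\[
\gamma^{s+D}(H+1)\le\gamma^{s-1}\cdot2Me^{-D/M}\le\gamma^{s-1}\cdot2M\delta^2/e^2,
\]
which is smaller. This again contradicts optimality, and the claim follows.

\emph{The interval contains the value.} We show by induction that $a<v\le a+\Delta$ in every phase. This holds initially. Suppose that it holds in a completed phase in which $j$ slots pass. If $j\ge1$, then slot $j$ passed, so the claim gives $v>q_j-\delta=a+(j-1)\delta$. If $j=0$, then $a$ is unchanged. So the new estimate is below $v$.

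For the upper end it suffices to show that $v\le a+(j+2)\delta$. If $j=k$, this follows from $v\le a+\Delta$. If $j<k$, then either $q_{j+1}>1\ge v$, or slot $j+1$ was active and failed. In the latter case the claim gives $v<q_{j+1}+\delta=a+(j+2)\delta$.

\emph{Adding up the regret.} In each phase, at most three active slots have $q_i>v-\delta$. Indeed, at most two have $|v-q_i|<\delta$, and an active slot with $q_i\ge v+\delta$ is the last active slot of its phase. The test rounds of these slots cost at most $3r$ in total. In every other test round, and in every rest round with price $a$, the buyer accepts and the regret is at most $\Delta$.

What remains are the rest rounds with $a<M/t$. Each costs at most $v$. If $v>2\Delta$ in such a round, then $a\ge v-\Delta>v/2$, and so $t<2M/v$. Over the whole search, the rounds of this kind cost at most $2M$. Leaving them aside, a phase costs at most
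\[
3r+2\Delta k(2D+r)\ \le\ 3+3\delta M+O\bigl(M\Delta^{3/4}\ln(2/\Delta)\bigr)\ \le\ 3+O\bigl(M\sqrt\Delta\bigr).
\]
Since $\Delta$ at least halves in each phase, the terms $O(M\sqrt\Delta)$ sum to $O(M)$.

It remains to count the phases. After $i\ge1$ phases, we have $\Delta\le2^{-(5/4)^{i-1}}$. A phase lasts at least $k\ge\Delta^{-1/4}$ rounds, so it can be completed only if $\Delta\ge T^{-4}$. Hence there are $O(1+\log\log T)$ phases, and the total regret is $O(M+\log\log T)$.
\end{proof}

\subsection{The cost of manipulating the search}

\begin{proof}[Proof of Lemma~\ref{lem:search}(b)]
Let $s=\lceil\sqrt{Mn}/2\rceil$. Since $1\le M\le n$, we have $s\le\sqrt{Mn}$ and $n-s+1\ge n/2$. Let $a_s$ be the estimate in force in round $s$.

Suppose that $a_s<M/s$. Then the estimate in every round $t\le s$ is below $M/t$, so every rest round up to round $s$ has price $1$. Each of these contributes $1$, whether the buyer accepts or refuses. Every slot begins with $D\ge r$ rest rounds, so at least half of the first $s$ rounds are rest rounds. The total is at least $s/2\ge\frac14\sqrt{Mn}$.

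Suppose instead that $a_s\ge M/s$. Then every price from round $s$ on lies in $[a_s,1]$, so each of the rounds $s,\dots,n$ contributes at least $a_s$. The total is at least $\frac n2\cdot\frac Ms\ge\frac12\sqrt{Mn}$.
\end{proof}

\end{document}
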